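\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{cla}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\proofparagraph}[1]{\par\medskip\textit{#1}}

\title{Every Edge Has Two Ends: A Short Hardness Proof for Triadic~Closure with Vertex Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Vertex-List Multi-STC}, all but~$k$ edges of a graph~$G=(V,E)$ must receive a color that both endpoints permit, and no induced~$P_3$ may become monochromatic. Bulteau, Grüttemeier, Komusiewicz, and Sorge [JCSS~'21] proved that a $2^{o(|V|^2)}$-time algorithm for this problem contradicts the Exponential Time Hypothesis, even for~$k=0$. Their proof encodes a 3-CNF formula~$\phi$ in a graph with~$\Oh(\sqrt{|\phi|})$ vertices. We give a short, self-contained reduction with the same bound, in which every variable is one edge and every clause is one star. The graph is bipartite, so the reduction also applies to \textsc{Edge Coloring} with vertex lists, a case that Bulteau et al.\ left open.
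\end{abstract}

\section{Introduction}

The principle of strong triadic closure says that two close contacts of one person are likely to know each other~\cite{Gra73}. Sintos and Tsaparas~\cite{ST14} used it to classify the ties of a social network. In one of their models, strong ties come in several types, and the principle binds only ties of equal type. Bulteau, Grüttemeier, Komusiewicz, and Sorge~\cite{BGKS21} added a list of admissible types for each person.

\begin{definition}
An \emph{STC-labeling} of a graph~$G=(V,E)$ declares each edge \emph{weak} or gives it one of the \emph{strong colors}~$1,\dots,c$, so that the two edges of an induced three-vertex path never have the same strong color. For lists~$\Lambda\colon V\to 2^{\{1,\dots,c\}}$, the labeling is \emph{$\Lambda$-satisfying} if the color of every strong edge~$\{u,v\}$ lies in~$\Lambda(u)\cap\Lambda(v)$.
\end{definition}

\begin{quote}
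\textsc{Vertex-List Multi Strong Triadic Closure (VL-Multi-STC)}\\
\textbf{Input}: A graph~$G=(V,E)$, numbers~$c$ and~$k$, and lists~$\Lambda\colon V\to 2^{\{1,\dots,c\}}$.\\
\textbf{Question}: Does some $\Lambda$-satisfying STC-labeling of~$G$ have at most~$k$ weak edges?
\end{quote}
In the edge-list version, \textsc{EL-Multi-STC}, each edge~$e$ instead has its own list~$\Psi(e)$ of strong colors.

\paragraph{Related Work.}
The main lower bound of Bulteau et al.~\cite[Theorem~2]{BGKS21} excludes $2^{o(|V|^2)}$-time algorithms for \textsc{VL-Multi-STC} with~$k=0$ under the Exponential Time Hypothesis (ETH). Their reduction builds on one for \textsc{Rainbow Coloring}~\cite{KLS18}. It has five layers, four of which are cliques. Each variable is represented by four edges that a further gadget keeps consistent, and the clauses are placed using the Hajnal--Szemerédi theorem on equitable colorings. The analysis consists of eleven claims and a case distinction over the induced paths. We know of no later simplification.

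Kowalik and Socała~\cite{KS18} had earlier proved the same bound for \textsc{List-Edge Coloring}, by sending truth values along paths through 63 layers. Their graph contains triangles and their lists belong to edges, so the bound does not carry over to \textsc{VL-Multi-STC} directly. Bulteau et al.\ proposed proving the bound for \textsc{Edge Coloring} with vertex lists. On bipartite graphs, this is a timetabling problem whose NP-hardness goes back to Even, Itai, and Shamir~\cite{EIS76}.

Two refutations of the ETH were announced in 2026; see the account of the MIT Hardness Group~\cite{MIT26}. They make statements that assume the ETH vacuous, but the underlying reductions still give lower bounds under the weaker Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH90}. We therefore state our reduction as an unconditional theorem, and we make no use of the refutations.

\paragraph{Our Results.}
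We reduce \textsc{3-SAT} to \textsc{VL-Multi-STC} with~$k=0$ on \emph{bipartite} graphs with~$\Oh(\sqrt{|\phi|})$ vertices. This yields the theorem of Bulteau et al., the theorem of Kowalik and Socała, and the proposed bound for \textsc{Edge Coloring} with vertex lists, together with their counterparts under the~SH.

The building blocks are known. Literals as colors, variable edges between two small layers, clause stars with spare colors, and the greedy choice of a nonadjacent vertex all occur inside the construction of Kowalik and Socała~\cite{KS18}. As in~\cite{BGKS21}, the variables of a clause get distinct endpoints, and the formula is prepared with the implication cycles of Tovey~\cite{Tov84}.

What we add are two observations that make all other gadgets unnecessary. First, the color of an edge can be read at both of its ends. If the original clauses read one end and the implication cycles read the other, then the graph never has to copy or transport a truth value. Second, in the resulting graph the edges that permit a given color form an \emph{induced} path or star. For this reason, the edge lists can be expressed by vertex lists without changing the graph.

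Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:hardness} contains the proof.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
Graphs are simple and undirected. An edge coloring is \emph{proper} if edges with a common endpoint have different colors. In a 3-CNF formula~$\phi$, every clause has one, two, or three literals. We write~$|C|$ for the number of literals of a clause~$C$, and~$|\phi|$ for the total number of variables and clauses. The negation of a literal~$\ell$ is~$\overline{\ell}$.

\paragraph{Complexity Hypotheses.}
By the Sparsification Lemma~\cite{IPZ01}, the ETH implies that \textsc{3-SAT} has no $2^{o(|\phi|)}$-time algorithm. The SH is equivalent to the statement that \textsc{3-SAT} has no $2^{\Oh(|\phi|^{1-\varepsilon})}$-time algorithm for any~$\varepsilon>0$~\cite[Lemma~2.1]{MIT26}. These are the only outside results that we use, and the reduction itself needs neither.

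\paragraph{STC-Labelings of Bipartite Graphs.}
In a bipartite graph, any two edges with a common endpoint form an induced path. Hence, the STC-labelings without weak edges are exactly the proper edge colorings.

\section{Hardness Results}
\label{sec:hardness}

\subsection{Two-Sided Formulas}

We first split the formula into two parts, one for each end of a variable edge.

\begin{definition}
A conjunction~$\phi_1\wedge\phi_2$ of two 3-CNF formulas is \emph{two-sided} if no variable occurs twice in a clause and, for each~$s\in\{1,2\}$, no literal occurs twice in~$\phi_s$.
\end{definition}

\begin{lemma}
\label{lem:twosided}
Every 3-CNF formula~$\phi$ can be turned in polynomial time into an equisatisfiable two-sided formula with at most~$3|\phi|$ variables.
\end{lemma}

\begin{proof}
For each variable~$x$, say with~$d$ occurrences, replace these occurrences by new variables~$x_1,\dots,x_d$, keeping the signs. Call the result~$\phi_1$. Let~$\phi_2$ consist of the clauses
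\[
(\overline{x_1}\vee x_2),\ (\overline{x_2}\vee x_3),\ \dots,\ (\overline{x_d}\vee x_1)
\]
for all~$x$ with~$d\ge 2$. Then~$\phi_1\wedge\phi_2$ is two-sided. It is equisatisfiable with~$\phi$, because~$\phi_2$ holds exactly when all copies of each variable have the same value.
\end{proof}

\subsection{Fine-Grained Complexity}

\begin{theorem}
\label{thm:reduction}
Given a 3-CNF formula~$\phi$, one can compute in polynomial time an instance~$(G,c,0,\Lambda)$ of \textsc{VL-Multi-STC} that is a yes-instance if and only if~$\phi$ is satisfiable. The graph~$G$ is bipartite and has~$\Oh(\sqrt{|\phi|})$ vertices, $c\in\Oh(|\phi|)$, and~$|\Lambda(u)\cap\Lambda(v)|\le 3$ for every edge~$\{u,v\}$.
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[vtx/.style={circle,draw,fill=white,minimum size=5pt,inner sep=0pt},
  lab/.style={midway,sloped,above,font=\small}]
\foreach \p/\t in {0/U_1,3.6/V_1,7.2/V_2,10.8/U_2}{
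  \draw[rounded corners,gray] (\p-0.4,-1.8) rectangle (\p+0.4,1.8);
  \node at (\p,2.15) {$\t$};
}
\node[vtx,label=below:$u_C$] (C) at (0,0) {};
\node[vtx] (x1) at (3.6,1.4) {};
\node[vtx] (y1) at (3.6,0) {};
\node[vtx] (z1) at (3.6,-1.4) {};
\node[vtx] (x2) at (7.2,1.4) {};
\node[vtx] (y2) at (7.2,0) {};
\node[vtx,label=below:$u_D$] (D) at (10.8,0.7) {};
\draw (C) -- (x1) node[lab] {$\{\boldsymbol{x},a,b\}$};
\draw (C) -- (y1) node[lab,pos=0.65] {$\{\overline{y},\boldsymbol{a},b\}$};
\draw (C) -- (z1) node[midway,sloped,below,font=\small] {$\{z,a,\boldsymbol{b}\}$};
\draw[very thick] (x1) -- (x2) node[lab] {$\{x,\overline{\boldsymbol{x}}\}$};
\draw[very thick] (y1) -- (y2) node[lab] {$\{y,\overline{\boldsymbol{y}}\}$};
\draw[very thick] (z1) -- (y2) node[midway,sloped,below,font=\small] {$\{z,\overline{\boldsymbol{z}}\}$};
\draw (x2) -- (D) node[lab] {$\{\overline{x},\boldsymbol{d}\}$};
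\draw (y2) -- (D) node[midway,sloped,below,font=\small] {$\{\boldsymbol{y},d\}$};
\end{tikzpicture}
\caption{The edges and their lists for a clause~$C=(x\vee\overline{y}\vee z)$ of~$\phi_1$ with spare colors~$a,b$ and a clause~$D=(\overline{x}\vee y)$ of~$\phi_2$ with spare color~$d$. Variable edges are thick. The colors in bold correspond to setting~$x$, $y$, and~$z$ to true.}
\label{fig:construction}
\end{figure}

\begin{proof}
Use Lemma~\ref{lem:twosided} to obtain a two-sided formula~$\phi_1\wedge\phi_2$ with~$N\le 3|\phi|$ variables. We treat clauses on different sides as different, even if they have the same literals. Let~$q:=\lceil\sqrt{N}\,\rceil+4$. The graph~$G$ has~$14q$ vertices, arranged in four layers
\[
U_1,\ V_1,\ V_2,\ U_2 \qquad\text{with}\qquad |V_1|=|V_2|=q \quad\text{and}\quad |U_1|=|U_2|=6q.
\]
Edges will join only consecutive layers, so~$G$ is bipartite. Intuitively, the edge of a variable takes the false literal as its color and thereby blocks that color at both ends. Each clause then needs a literal that is not blocked. See Figure~\ref{fig:construction}.

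\proofparagraph{The Variable Gadget.}
Each variable~$x$ gets its own edge~$e_x=\{v_1(x),v_2(x)\}$ with~$v_s(x)\in V_s$. We require that variables sharing a clause of~$\phi_s$ have different endpoints in~$V_s$.

Choose these edges one at a time. A variable~$x$ occurs in at most two clauses of~$\phi_s$, so the requirement forbids at most four vertices of each~$V_s$. This leaves at least~$(q-4)^2\ge N$ pairs in~$V_1\times V_2$. Fewer than~$N$ of them are edges already, so one is free to become~$e_x$. We also write~$v_s(\overline{x}):=v_s(x)$.

\proofparagraph{The Clause Gadget.}
Next, consider the clauses one at a time. For a clause~$C$ of~$\phi_s$, choose a vertex~$u_C\in U_s$ that is not yet adjacent to any~$v_s(\ell)$ with~$\ell\in C$, and add the edges
\[
e_{C,\ell}:=\{u_C,v_s(\ell)\}\qquad\text{for }\ell\in C.
\]
These edges are new, and by the requirement above they are distinct. We call them the \emph{star of~$C$}.

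To see that~$u_C$ exists, note that a vertex~$v\in V_s$ lies on at most~$q$ variable edges. Thus~$v=v_s(\ell)$ for at most~$2q$ literals~$\ell$, and each of them contributes at most one edge from~$v$ to~$U_s$. Before the star of~$C$ is added, each of its at most three leaves therefore has fewer than~$2q$ neighbors in~$U_s$. Hence, fewer than~$6q=|U_s|$ vertices are excluded.

\proofparagraph{The Lists.}
The colors are the~$2N$ literals and, for each clause~$C$, a private set~$P_C$ of~$|C|-1$ \emph{spare colors}. Since every literal occurs at most twice, there are~$c\le 6N$ colors. Define
\[
\Psi(e_x):=\{x,\overline{x}\},\qquad
\Psi(e_{C,\ell}):=\{\ell\}\cup P_C,\qquad\text{and}\qquad
\Lambda(v):=\bigcup_{e\ni v}\Psi(e).
\]
Every list~$\Psi(e)$ has at most three colors, and the whole construction takes polynomial time.

\begin{cla}
\label{cla:lists}
Every edge~$\{u,v\}$ of~$G$ satisfies~$\Lambda(u)\cap\Lambda(v)=\Psi(\{u,v\})$.
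\end{cla}

\noindent\textit{Proof.}
For a color~$\alpha$, let~$G_\alpha$ consist of the edges~$e$ with~$\alpha\in\Psi(e)$ and their endpoints. The vertices of~$G_\alpha$ are exactly those with~$\alpha\in\Lambda(v)$, so the claim says that every~$G_\alpha$ is an induced subgraph of~$G$. If~$\alpha$ is a spare color, then~$G_\alpha$ is a star, which is induced because~$G$ is bipartite. If~$\alpha$ is a literal of~$x$, then~$G_\alpha$ consists of~$e_x$ and, for each~$s$, at most one edge from~$v_s(x)$ to~$U_s$. This is a path with at most one vertex per layer, which is induced because edges join only consecutive layers.\hfill$\Diamond$

\proofparagraph{Correctness.}
By Claim~\ref{cla:lists} and since~$G$ is bipartite, it suffices to show that~$\phi_1\wedge\phi_2$ is satisfiable if and only if~$G$ has a proper edge coloring in which each edge~$e$ gets a color from~$\Psi(e)$.

$(\Rightarrow)$ Fix a satisfying assignment. Color each edge~$e_x$ with the false literal of~$x$. In each clause~$C$, pick a true literal~$\ell$, color~$e_{C,\ell}$ with~$\ell$, and give the other~$|C|-1$ edges of the star distinct colors from~$P_C$. Each false literal and each spare color is used once. Each true literal is used at most once between~$U_1$ and~$V_1$ and at most once between~$V_2$ and~$U_2$, and two such edges are disjoint. Hence, the coloring is proper.

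$(\Leftarrow)$ Fix such a coloring, and set each variable~$x$ so that the color of~$e_x$ is a false literal. The star of a clause~$C$ carries~$|C|$ different colors, while~$|P_C|=|C|-1$. Thus some edge~$e_{C,\ell}$ has color~$\ell$. This edge shares an endpoint with~$e_x$, where~$x$ is the variable of~$\ell$. So~$e_x$ has color~$\overline{\ell}$, which means that~$\ell$ is true and~$C$ is satisfied.
\end{proof}

Part~a) of the next theorem is Theorem~2 of Bulteau et al.~\cite{BGKS21}, strengthened to bipartite graphs.

\begin{theorem}
\label{thm:bound}
Even on bipartite graphs and with~$k=0$, \textsc{VL-Multi-STC} has
\begin{enumerate}
\item[a)] no $2^{o(|V|^2)}$-time algorithm, unless the ETH fails, and
\item[b)] no $2^{\Oh(|V|^{2-\varepsilon})}$-time algorithm for any~$0<\varepsilon<1$, unless the SH fails.
\end{enumerate}
\end{theorem}

\begin{proof}
The instances of Theorem~\ref{thm:reduction} have~$|V|^2\in\Oh(|\phi|)$. Running such an algorithm on them decides \textsc{3-SAT} in~$2^{o(|\phi|)}$ or~$2^{\Oh(|\phi|^{1-\varepsilon/2})}$ time, respectively.
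\end{proof}

As in the reduction of Bulteau et al., the number of colors is linear in the size of the formula, and no edge permits more than three of them. On our instances, $\Lambda$ and~$\Psi$ permit the same colorings, and labelings without weak edges are proper edge colorings. Moreover, an approximation algorithm of any ratio must find a labeling without weak edges whenever one exists. The same instances thus give three more bounds.

\begin{corollary}
Both bounds of Theorem~\ref{thm:bound} also hold, on bipartite graphs, for
\begin{enumerate}
\item[a)] \textsc{EL-Multi-STC} with~$k=0$ and \textsc{List-Edge Coloring}, each with lists of size at most three,
\item[b)] \textsc{Edge Coloring} with vertex lists, where the color of an edge must be on the lists of both endpoints, and
\item[c)] approximating the minimum number of weak edges in \textsc{VL-Multi-STC} within any factor.
\end{enumerate}
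\end{corollary}

\section{Conclusion}

The quadratic exponent in the lower bound for \textsc{VL-Multi-STC} does not depend on triangles: it arises already for proper edge colorings of bipartite graphs with vertex lists. Our argument does not settle \textsc{Multi-STC} or \textsc{Edge Coloring} without lists. A reduction for these problems with~$k=0$ would have to leave bipartite graphs, whose chromatic index equals their maximum degree by K\H{o}nig's theorem. Kulikov and Mihajlin~\cite{KM26} describe a further obstacle to lower bounds of the form~$2^{\Omega(|V|^2)}$ for \textsc{Edge Coloring}. A natural next question is whether the SH excludes a running time of~$2^{\Oh(|V|^{2-\varepsilon})}$ for either problem.

\end{document}
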